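\documentclass[10pt,final,technote]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\Aut}{\ensuremath{\mathrm{Aut}}}
\newcommand{\Tr}{\ensuremath{\mathrm{Tr}}}
\newcommand{\E}{\ensuremath{\mathbf{E}}}
\newcommand{\F}{\ensuremath{\mathbf{F}}}
\newcommand{\cF}{\ensuremath{\mathcal{F}}}
\newcommand{\cA}{\ensuremath{\mathcal{A}}}
\newcommand{\cJ}{\ensuremath{\mathcal{J}}}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newenvironment{Prf}{\par\noindent\emph{Proof:}\ }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{The Threshold in the Erd\H{o}s--Ko--Rado Theorem for $t$-Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
  Rands proved in 1982 that if $s<t$ and $v$ is large in terms of $k$,
  then the largest $s$-intersecting families of blocks of a
  $t$-$(v,k,\lambda)$ design consist of the blocks through $s$ fixed
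  points. His bounds on $v$ have order $k^{s+2}$ for $s<t-1$ and
  $k^{2s+1}$ for $s=t-1$. The exponent of the true threshold is
  determined here for all $s$ and $t$. The threshold is $\Theta(k^2)$
  when $t \ge 2s$, apart from the known case $t=2$, and it is
  $k^{2+s/(t-s)}$, up to a power of $\log k$, when $t<2s$. As a
  consequence, every simple $3$-design with $v \ge 4k^2$ can be
  recovered from its block graph and has the same automorphism group
  as that graph.
\end{abstract}

\section{Introduction}

Let $t \le k < v$. A \emph{$t$-$(v,k,\lambda)$ design} consists of a
set $V$ of $v$ \emph{points} and a nonempty multiset of $k$-subsets of
$V$, the \emph{blocks}, such that every $t$-subset of $V$ lies in
exactly $\lambda$ blocks. We call $t$ the \emph{strength}. The design
is \emph{simple} if no block is repeated, and it is a \emph{Steiner
  system} if $\lambda=1$. For $0 \le i \le t$, the number $\lambda_i$
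of blocks through $i$ given points satisfies
\[
  p_i := \frac{\lambda_i}{\lambda_0} = \frac{(k)_i}{(v)_i},
\]
where $(x)_i := x(x-1)\cdots(x-i+1)$. The blocks through an $i$-set
$S$, with $S$ removed, form a $(t-i)$-$(v-i,k-i,\lambda)$ design, the
\emph{derived design} at $S$.

Let $0<s<t$. A family of blocks is \emph{$s$-intersecting} if any two
of its members share at least $s$ points. Such families are the
cliques of the \emph{$s$-block graph}, in which two blocks are
adjacent when they share at least $s$ points; for $s=1$ this is the
usual \emph{block graph}. An $s$-intersecting family is \emph{trivial}
if some $s$ points lie in all of its members, and the $\lambda_s$
blocks through a fixed $s$-set form an \emph{$s$-star}. A design has
the \emph{$s$-EKR property} if every nontrivial $s$-intersecting
family has fewer than $\lambda_s$ blocks, that is, if the maximum
cliques of the $s$-block graph are exactly the $s$-stars.

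Erd\H{o}s, Ko, and Rado~\cite{EKR} established this property for the
design of all $k$-subsets of a large set, where it is now known to
hold for $v>(s+1)(k-s+1)$ \cite{F78,W84}. Rands~\cite{R82} extended
their theorem to arbitrary designs. Let $f(k,t,s)$ be the least
integer such that every $t$-$(v,k,\lambda)$ design with $v \ge
f(k,t,s)$ has the $s$-EKR property. Rands proved that
\[
  f(k,t,s) \le
  \begin{cases}
    s+\binom{k}{s}(k-s+1)(k-s) & \text{if } s<t-1,\\[1mm]
    s+\binom{k}{s}^2(k-s) & \text{if } s=t-1.
  \end{cases}
\]
For $(t,s)=(2,1)$ the order $k^3$ is correct. The lines of
$\mathrm{PG}(3,k-1)$ form a design with $v=k^3-2k^2+2k$, and the lines
in a plane are as many as those through a point; see \cite{GM16} and,
for recent work on Steiner $2$-designs, \cite{AGKK}. Rands' argument
has been carried over to semilattices~\cite{S12}, and sharp results
exist for particular designs such as the known circle
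geometries~\cite{A22}. To our knowledge, however, the growth of $f$
has remained open in every other case.

The size of the threshold matters when points are to be recovered as
maximum cliques of the block graph, as in~\cite{S96}. Mogilnykh,
{\"O}sterg{\aa}rd, Pottonen, and Solov'eva~\cite{MOPS} needed this for
Steiner quadruple systems below Rands' bound, in order to reconstruct
perfect codes. They bounded the cliques with no common point by
distinguishing cases according to how few points suffice to meet every
block of the clique. That idea is our starting point. We show that,
for fixed $s$ and $t$ with $(t,s)\neq(2,1)$,
\[
  f(k,t,s) =
  \begin{cases}
    \Theta(k^2) & \text{if } t \ge 2s,\\
    k^{2+s/(t-s)+o(1)} & \text{if } t<2s.
  \end{cases}
\]
Thus the exponent exceeds $3$ at $t=2s-1$ and drops to $2$ at $t=2s$.
The upper bounds allow repeated blocks and the lower bounds use simple
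designs, so the answer is the same under either convention.

In Section~\ref{sec:covers} the case distinction of \cite{MOPS} is
carried out for arbitrary designs, which gives the upper bound for
$t<2s$; a third moment calculation then gives $f(k,3,1)\le 4k^2$.
Section~\ref{sec:moments} develops that calculation into the quadratic
bound for $t \ge 2s$. Designs that attain the exponents are
constructed in Section~\ref{sec:lower}. Block graphs and their
automorphisms are treated in Section~\ref{sec:autom}, and
Section~\ref{sec:concl} states what remains open.

\section{Covers of Intersecting Families}\label{sec:covers}

We write
\[
  p := k/v, \qquad a := k^2/v = kp,
\]
and note that $p_{i+1} \le p\,p_i$. The \emph{density} of a family
$\cF$ of blocks is $\mu(\cF):=|\cF|/\lambda_0$, so an $s$-star has
density $p_s$. The members of $\cF$ that contain a set $S$ form the
family $\cF(S)$. An \emph{$s$-cover} of $\cF$ is a set of points that
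meets every member of $\cF$ in at least $s$ points.

The first lemma extends the case analysis in \cite[Lemma~2]{MOPS}.
Branching on the points of a block, as in its proof, goes back at
least to Erd\H{o}s and Lov\'asz~\cite{EL75}.

\begin{Lem}\label{lem:cover}
  Let $\cF$ be a nontrivial $s$-intersecting family in a design of
  strength $t>s$. Then $\mu(\cF(S)) \le a p_s$ for every $s$-set $S$,
  and
  \[
    \mu(\cF) \le \max\Bigl\{\tbinom{t-1}{s}a,\ k^t p^{t-s}\Bigr\}\,p_s .
  \]
\end{Lem}
\begin{Prf}
  If $S$ is not an $s$-cover, then $|A\cap S|<s$ for some $A \in \cF$,
  and every member of $\cF(S)$ contains a point of $A\setminus S$.
  Hence
  \begin{equation}\label{eq:branch}
    \mu(\cF(S)) \le k \max_{x \notin S} \mu(\cF(S\cup\{x\})).
  \end{equation}
  No $s$-set is an $s$-cover, because $\cF$ is nontrivial. For $|S|=s$
  we therefore get $\mu(\cF(S)) \le kp_{s+1} \le ap_s$. For the second
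  claim there are two cases.
  \begin{enumerate}
  \item Some $s$-cover $T$ has fewer than $t$ points:

    The families $\cF(S)$ with $S\subseteq T$ and $|S|=s$ together
    contain all of $\cF$, so $\mu(\cF) \le \binom{t-1}{s}ap_s$.

  \item Every $s$-cover has at least $t$ points:

    Starting from $S=\emptyset$, we may apply (\ref{eq:branch}) $t$
    times. This gives $\mu(\cF) \le k^tp_t \le k^tp^{t-s}p_s$.
  \end{enumerate}
\end{Prf}

\begin{Thm}\label{thm:general}
  For $0<s<t\le k$,
  \[
    f(k,t,s) \le 1+\max\Bigl\{\tbinom{t-1}{s}k^2,\ k^{2+s/(t-s)}\Bigr\}.
  \]
\end{Thm}
\begin{Prf}
  If $v$ exceeds this maximum, then both terms of the maximum in
  Lemma~\ref{lem:cover} are less than $1$.
\end{Prf}

To improve on the second case of Lemma~\ref{lem:cover} we use the
degrees of the points. Let $\cF$ be a nonempty $r$-intersecting
family, $r \ge 1$. For a point $x$ and a block $B$ put
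\begin{align*}
  w_x &:= |\cF(\{x\})|/|\cF|, & \xi_x &:= w_x-p,\\
  g(B) &:= \sum_{x\in B} w_x, & m &:= \sum_{x \in V} w_x^2 .
\end{align*}
Then $\sum_x \xi_x=0$, $\sum_x\xi_x^2 \le m$, and $\sum_{x\in
  B}\xi_x=g(B)-a$. Moreover, $g(B)$ is the average of $|A\cap B|$ over
$A\in\cF$. It follows that $g \ge r$ on $\cF$. The average of $g$ over
$\cF$ is $m$, so also $m \ge r$. The average over all blocks of the
design is denoted by $\E$.

\begin{Thm}\label{thm:three}
  Every $3$-design with $v \ge 4k^2$ has the $1$-EKR property.
\end{Thm}
\begin{Prf}
  Suppose that $\cF$ is a nontrivial $1$-intersecting family with
  $\mu(\cF)\ge p$. By Lemma~\ref{lem:cover}, $\xi_x \le w_x \le a$ for
  all $x$. Expanding the powers and using $\sum_x\xi_x=0$, we obtain
  \begin{align*}
    \E(g-a)^2 &= (p_1-p_2)\textstyle\sum_x \xi_x^2,\\
    \E(g-a)^3 &= (p_1-3p_2+2p_3)\textstyle\sum_x \xi_x^3 .
  \end{align*}
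  Both coefficients lie in $[0,p]$, since $p \le 1/3$. As
  $\sum_x\xi_x^3 \le am$,
  \[
    \E\, g(g-a)^2 = \E(g-a)^3+a\,\E(g-a)^2 \le 2apm .
  \]
  The function $g(g-a)^2$ is nonnegative on all blocks and at least
  $g(1-a)^2$ on $\cF$, so its average is at least $pm(1-a)^2$. Thus
  $(1-a)^2 \le 2a$, which is false for $a \le 1/4$.
\end{Prf}

\section{Designs of Strength at Least $2s$}\label{sec:moments}

For $s \ge 2$ we must reach densities of order $p^s$, and powers of
$g-a$ no longer suffice. They are replaced by the elementary symmetric
functions
\[
  e_j(B) := \sum_{J\subseteq B,\ |J|=j}\ \prod_{x\in J}\xi_x .
\]
The resulting estimate is in the spirit of the inequalities for global
functions in~\cite{KLLM}, but it needs only $2j$ or $2j+1$ moments.

Three lemmata lead to the main result, Theorem~\ref{thm:main}. In all
of them $j \ge 1$, and $\cF$ is a nonempty $r$-intersecting family
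such that
\begin{equation}\label{eq:spread}
  \max_x w_x \le \varepsilon, \qquad a \le \varepsilon \le \frac{1}{20j^2}.
\end{equation}

\begin{Lem}\label{lem:pointwise}
  For $B\in\cF$ we have $j!\,e_j(B) \ge \frac{19}{20}\,g(B)^j$.
\end{Lem}
\begin{Prf}
  Write $g=g(B)\ge 1$. We have $|\xi_x|\le\varepsilon$ and $\sum_{x\in
    B}|\xi_x| \le g+a$. In the expansion of $(\sum_{x\in B}\xi_x)^j$,
  the terms with distinct indices sum to $j!\,e_j(B)$. The terms in
  which two specified indices coincide have total absolute value at
  most $\varepsilon(g+a)^{j-1}$. Therefore
  \begin{align*}
    j!\,e_j(B) &\ge (g-a)^j-\tbinom{j}{2}\varepsilon(g+a)^{j-1}\\
    &\ge g^j\bigl((1-\varepsilon)^j-\tbinom{j}{2}\varepsilon(1+\varepsilon)^{j-1}\bigr)\\
    &\ge g^j(1-j^2\varepsilon),
  \end{align*}
  where the last step uses $(1+\varepsilon)^{j-1}\le 2$.
\end{Prf}

\begin{Lem}\label{lem:moments}
  If the strength is at least $2j$, then $\E\, e_j^2 \le
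  \frac{40}{39}(pm)^j/j!$. If it is at least $2j+1$, then $\E\, g e_j^2
  \le \frac{80}{39}\,\varepsilon (pm)^j$.
\end{Lem}
\begin{Prf}
  As functions of the incidence vector of a block, $e_j^2$ and
  $ge_j^2$ are polynomials of degree at most $2j$ and $2j+1$. Their
  averages over the design thus equal their averages over all
  $k$-subsets of $V$.

  Choose points $X_1,\ldots,X_k$ independently and uniformly, and
  define $g$ and $e_j$ for this sequence by summing over positions.
  The points are distinct with probability at least $1-a/2 \ge 39/40$,
  and in that event they form a uniform $k$-subset. Since $e_j^2$ and
  $ge_j^2$ are nonnegative for every sequence, it suffices to bound
  their expectations and multiply by $40/39$.

  The variables $\xi_{X_i}$ are independent, with mean $0$ and
  variance $\sigma^2 \le m/v$. Hence $k\sigma^2 \le pm$, and $e_j^2$
  has expectation $\binom{k}{j}\sigma^{2j} \le (pm)^j/j!$.

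  By symmetry, the expectation of $ge_j^2$ is $k$ times that of
  $w_{X_1}e_j^2$. Write $e_j=\xi_{X_1}e'_{j-1}+e'_j$, where the primed
  functions are formed from $X_2,\ldots,X_k$. The product
  $e'_{j-1}e'_j$ has expectation $0$, while $w_{X_1}$ has mean $p$ and
  is at most $\varepsilon$. The expectation of $ge_j^2$ is therefore
  at most
  \[
    k\varepsilon\tbinom{k-1}{j-1}\sigma^{2j}+kp\tbinom{k-1}{j}\sigma^{2j}
    \le (\varepsilon+a)(pm)^j,
  \]
  and $a \le \varepsilon$.
\end{Prf}

\begin{Lem}\label{lem:density}
  If the strength is at least $2j$, then $\mu(\cF)\le
  \frac65\, j!\,(p/r)^j$. If it is at least $2j+1$, then $\mu(\cF)\le
  3(j!)^2\varepsilon p^j$.
\end{Lem}
\begin{Prf}
  The average of $g^i$ over $\cF$ is at least $m^i$, by convexity.
  Keeping only the blocks of $\cF$ and using
  Lemma~\ref{lem:pointwise}, we get
  \[
    \E\, g^l e_j^2 \ge \mu(\cF)\Bigl(\frac{19}{20}\Bigr)^2
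    \frac{m^{2j+l}}{(j!)^2}, \qquad l=0,1.
  \]
  Compare this with Lemma~\ref{lem:moments}, and use $m\ge r \ge 1$
  and $\frac{40}{39}(\frac{20}{19})^2<\frac65$.
\end{Prf}

It remains to arrange that (\ref{eq:spread}) holds. This is done by
passing to a derived design in which the family is dense, a step
familiar from the study of spread families~\cite{ALWZ,KZ24}.

\begin{Thm}\label{thm:main}
  For every $s \ge 1$ there is a constant $C_s$ such that $f(k,t,s)\le
  C_sk^2$ whenever $k\ge t\ge 2s$ and $(t,s)\ne(2,1)$.
\end{Thm}
\begin{Prf}
  Theorem~\ref{thm:general} covers the finitely many pairs $(k,t)$
  with $k<6s^2$, so let $k \ge 6s^2$. Put
  \[
    \eta := \frac{1}{20s^2(s!)^2}, \qquad \varepsilon_i := \eta^{2^i},
  \]
  and note that $\varepsilon_0\cdots\varepsilon_{i-1} =
  \varepsilon_i/\eta$. Assume that $v \ge k^2/\varepsilon_s$, that is,
  $a \le \varepsilon_s$. Suppose that $\cF$ is a nontrivial
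  $s$-intersecting family with $\mu(\cF)\ge p_s$.

  Start with $S_0=\emptyset$. As long as $i<s$ and some point $x\notin
  S_i$ lies in more than $\varepsilon_i|\cF(S_i)|$ members of
  $\cF(S_i)$, set $S_{i+1}=S_i\cup\{x\}$. At every stage
  \begin{equation}\label{eq:dense}
    \mu(\cF(S_i)) \ge (\varepsilon_i/\eta)\,p_s .
  \end{equation}
  For $i=s$ the right side exceeds $ap_s$, contrary to
  Lemma~\ref{lem:cover}. The process thus stops at some $i<s$.

  Let $r=s-i$, and let $\cF'$ be obtained from $\cF(S_i)$ by removing
  $S_i$ from each member. This is an $r$-intersecting family in the
  derived design at $S_i$, whose strength is $t-i \ge 2r+i$. The
  parameters of that design are $p'=(k-i)/(v-i)$ and $a'=(k-i)p' \le
  a$, so $\cF'$ satisfies (\ref{eq:spread}) with $j=r$ and
  $\varepsilon=\varepsilon_i$. Since $k-i\ge 5s^2$,
  \[
    \frac{p_s}{p_i} = \frac{(k-i)_r}{(v-i)_r}
    \ge \Bigl(1-\frac{r(r-1)}{2(k-i)}\Bigr)(p')^r \ge \frac{9}{10}(p')^r .
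  \]
  By (\ref{eq:dense}), the density $\mu'$ of $\cF'$ in the derived
  design satisfies
  \begin{equation}\label{eq:link}
    \mu' \ge \frac{9}{10}\,\frac{\varepsilon_i}{\eta}\,(p')^r .
  \end{equation}

  If $i\ge1$ or $t>2s$, then the strength is at least $2r+1$, and
  Lemma~\ref{lem:density} gives $\mu' \le 3(s!)^2\varepsilon_i(p')^r$.
  This contradicts (\ref{eq:link}), as $3(s!)^2\eta \le 3/20$.
  Otherwise $i=0$, $t=2s$, and $s\ge2$. Now Lemma~\ref{lem:density}
  gives
  \[
    \mu' \le \frac65\,\frac{s!}{s^s}\,p^s \le \frac35\,p^s,
  \]
  which again contradicts (\ref{eq:link}).
\end{Prf}

\section{Designs with Large Intersecting Families}\label{sec:lower}

In this section $s$ and $t$ are fixed and $k$ tends to infinity. We
prescribe the \emph{traces} $B\cap U$ of the blocks on a subset $U$ of
the points and then complete them to a design. To keep the design
simple we use the following theorem of Kuperberg, Lovett, and
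Peled~\cite{KLP}: there is an absolute constant $C$ such that for all
$t\le l\le n$ some simple $t$-design with $n$ points and block size
$l$ has at most $(Cn/t)^{Ct}$ blocks.

\begin{Lem}\label{lem:complete}
  Fix $c$, and let $k$ be large. Let $4k\le v\le k^c$ and $U\subset V$
  with $|U|\le v/2$. Let $\cJ$ be a nonempty multiset of at most $k^c$
  subsets of $U$, which have at most $c$ different sizes, none above
  $k/2$. Assume that every $I\subseteq U$ with $|I|\le t$ lies in a
  fraction $p_{|I|}$ of the members of $\cJ$. Then there is a simple
  $t$-design on $V$ with block size $k$ whose traces on $U$ have the
  same distribution as the members of $\cJ$.
\end{Lem}
\begin{Prf}
  Let $n=v-|U|$. For each value $l=k-|J|$, $J\in\cJ$, take a simple
  $t$-design on $V\setminus U$ with block size $l$ and $N_l=k^{O(1)}$
  blocks. The product $M$ of the numbers $N_l$ is $k^{O(1)}$.

  If a family of $l$-sets has fewer than $\binom{n}{l}/N_l$ members,
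  then some permuted copy of the corresponding design avoids it, since
  a random copy has on average fewer than one block in the family.
  Here $\binom{n}{l}\ge 2^{k/2}$. So for a set $J$ of multiplicity
  $n_J$ in $\cJ$ we can choose disjoint copies, one after another, that
  together form a simple $t$-design with $n_JM$ blocks. Add $J$ to each
  of these blocks. The resulting $k$-sets, over all $J$, are distinct
  and have the required traces.

  Let $I\subseteq U$ and $O\subseteq V\setminus U$ with $|I|+|O|\le
  t$. The fraction of our blocks that contain $I\cup O$ is the average
  over $J \in \cJ$ of
  \[
    \mathbf{1}[I\subseteq J]\,\frac{(k-|J|)_{|O|}}{(n)_{|O|}} .
  \]
  This is a polynomial of degree at most $t$ in the incidence vector
  of $J$. By the assumption on $\cJ$, its average is the same as when
  $J$ is the trace of a uniformly random $k$-subset of $V$. That
  average is $p_{|I|+|O|}$.
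\end{Prf}

Below, $\cJ$ is specified by nonnegative rational weights that sum to
$1$ and have a common denominator of size $k^{O(1)}$. The first
construction reduces to a moment problem in one variable, as is usual
for $t$-wise independent distributions; cf.~\cite{BGP}.

\begin{Thm}\label{thm:lowerquad}
  For all $0<s<t$ we have $f(k,t,s)=\Omega(k^2)$.
\end{Thm}
\begin{Prf}
  Let $n>s$ be an integer constant, chosen below. Put $h=\lfloor
  k/2\rfloor$ and $v=\lfloor kh/n\rfloor$, and let $|U|=h$. Let $X$ be
  the size of the trace of a uniformly random $k$-subset of $V$. Its
  factorial moments $(h)_ip_i$ tend to $n^i$, which are those of the
  Poisson distribution $z_x=e^{-n}n^x/x!$.

  We look for weights $y_x\ge0$, $x\in\{s,\ldots,N\}\cup\{h\}$, with
  $N$ constant and $y_h>0$, such that $\sum_x y_x\varphi(x)$ is the
  mean of $\varphi(X)$ for every polynomial $\varphi$ of degree at most
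  $t$. It suffices to check this for the Lagrange polynomials
  $\ell_0,\ldots,\ell_t$ of the nodes $n,\ldots,n+t$. So we may choose
  $y_x$ freely when $x$ is not a node, and then $y_{n+i}$ must equal
  the mean of $\ell_i(X)$ minus $\sum y_x\ell_i(x)$, where the sum is
  over the non-nodes.

  As $n$ grows, $z_{n+i}=\Theta(n^{-1/2})$ and
  $\sum_{x<s}z_x|\ell_i(x)|\le e^{-n}n^{O(1)}$. Fix $n$ so that
  \[
    \zeta_i := z_{n+i}+\sum_{x<s}z_x\ell_i(x)>0, \qquad 0\le i\le t.
  \]
  Take $y_h=k^{-t-1}$, and for the non-nodes in $\{s,\ldots,N\}$ take
  positive rational constants $y_x$ close to $z_x$. As $k\to\infty$,
  the weight $y_{n+i}$ tends to a limit. This limit is arbitrarily
  close to $\zeta_i$ if $N$ is large and the approximations are good,
  so all weights are positive for large $k$.

  Give each $x$-subset of $U$ the weight $y_x/\binom{h}{x}$. The sets
  containing a given $i$-set, $i \le t$, have total weight $\sum_x
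  y_x(x)_i/(h)_i=p_i$, and the weights have a common denominator
  $k^{O(1)}$. Lemma~\ref{lem:complete} now gives a simple design in
  which every block meets $U$ in at least $s$ points and some block
  $B_0$ contains $U$. Adding $B_0$ to the star of an $s$-set not
  contained in $B_0$ produces an $s$-intersecting family with
  $\lambda_s+1$ blocks.
\end{Prf}

\begin{Cor}
  If $t\ge2s$ and $(t,s)\ne(2,1)$, then $f(k,t,s)=\Theta(k^2)$.
\end{Cor}

For $t<2s$ we plant a family that has no small cover.

\begin{Lem}\label{lem:plant}
  Let $s<t<2s$, fix $c$, and let $1/k\le\rho\le(c\ln k)/k$. Let $\cA$
  be a nonempty $s$-intersecting multiset of at most $k^c$ subsets of a
  set $U$, where $|U|\le k^2$ and the subsets have a common size at
  most $k/2$. Assume that each $I\subseteq U$ with $|I|\le t$ lies in a
  fraction $\pi(I)\le2\rho^{|I|}$ of the members of $\cA$. Then
  $f(k,t,s)=\Omega(k\rho^{-t/(t-s)})$.
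\end{Lem}
\begin{Prf}
  Let $v=\lfloor k(16\rho^t)^{-1/(t-s)}\rfloor$, so that
  $p^{t-s}\ge16\rho^t$. Since $t/(t-s)>2$, we have $p=o(k^{-2})$. In
  particular $p\le\rho$ and $|U|p\to0$. Put $\alpha=2p^s$. For
  $|I|=i\le t$ and large $k$,
  \[
    \alpha\pi(I)\le 4p^{s+i}(\rho/p)^i \le 4p^{s+i}(\rho/p)^t
    \le p^i/4\le p_i/2 .
  \]
  Thus $r_I:=p_i-\alpha\pi(I)$ lies in $[p_i/2,p_i]$. For $J\subseteq
  U$ with $|J|=j\le t$ define
  \[
    q_J := \sum_{J\subseteq I\subseteq U,\ |I|\le t}(-1)^{|I|-j}r_I .
  \]
  At most $|U|^l$ terms have $|I|=j+l$, and each of them is at most
  $p^lp_j$ in absolute value. Hence
  \[
    q_J\ge p_j\Bigl(\frac12-\sum_{l\ge1}(|U|p)^l\Bigr)\ge0 .
  \]
  By M\"obius inversion, $\sum_{J\supseteq I}q_J=r_I$ for $|I|\le t$.

  Give each member of $\cA$ the weight $\alpha/|\cA|$ and each $J$ the
  weight $q_J$. The sets containing $I$ then have total weight
  $p_{|I|}$, and $|\cA|v^s(v)_t=k^{O(1)}$ is a common denominator. In
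  the design given by Lemma~\ref{lem:complete}, the blocks whose traces
  belong to $\cA$ form an $s$-intersecting family of density at least
  $\alpha>p_s$.
\end{Prf}

\begin{Thm}\label{thm:lowersmall}
  If $s<t<2s$, then
  \[
    f(k,t,s)=\Omega\bigl(k^{2+s/(t-s)}(\ln k)^{-t/(t-s)}\bigr).
  \]
\end{Thm}
\begin{Prf}
  Let $h=\lfloor k/2\rfloor$, $u=\lfloor k^2/(45st\ln k)\rfloor$, and
  $\rho=h/u$. Let $\cA$ consist of $N=k^{4t}$ independent, uniformly
  random $h$-subsets of a $u$-set $U$.

  A given $h$-set contains $s$ disjoint parts of size $\lfloor
  h/s\rfloor$. A random $h$-set misses a given part with probability at
  most $\exp(-h\lfloor h/s\rfloor/u)\le k^{-9t}$. So $\cA$ fails to be
  $s$-intersecting with probability at most $N^2sk^{-9t}=o(1)$.

  The number of members that contain a given $i$-set, $i\le t$, is
  binomial with mean at most $N\rho^i$. By Chebyshev's inequality it
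  exceeds $2N\rho^i$ with probability at most $1/(N\rho^i)\le
  k^{-3t}$. There are at most $k^{2t}$ such sets. Some choice of $\cA$
  therefore satisfies the assumptions of Lemma~\ref{lem:plant}, with
  $\rho=\Theta((\ln k)/k)$.
\end{Prf}

\begin{Cor}
  If $s<t<2s$, then $f(k,t,s)=k^{2+s/(t-s)+o(1)}$.
\end{Cor}

In the smallest case the logarithm can be removed. The trace argument
below resembles the construction of blocking sets from conics in
planes of even order~\cite{ISW}.

\begin{Thm}\label{thm:conics}
  We have $f(k,3,2)=\Theta(k^4)$.
\end{Thm}
\begin{Prf}
  The upper bound is given by Theorem~\ref{thm:general}. Let $q$ be
  the largest power of $2$ with $10q+2\le k/2$. For
  $c_1,c_2,b_1,\ldots,b_5\in\F_q$ with $b_1+\cdots+b_5=0$, form the set
  that consists of the pair $(c_1,c_2)$ and the $5q$ triples
  \[
    (i,\ x,\ c_2x^2+c_1x+b_i), \qquad 1\le i\le5,\ x\in\F_q .
  \]

  Any two of these $q^6$ sets meet. To see this, let $c_1,c_2,b_i$ now
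  denote the differences of their parameters. If $c_1=c_2=0$, then the
  sets contain the same pair. Otherwise we need a root of
  $c_2x^2+c_1x+b_i$ for some $i$. A root exists for every $i$ if
  exactly one of $c_1,c_2$ is zero. If neither is zero, then a root
  exists exactly when $\Tr(b_ic_2/c_1^2)=0$, where $\Tr$ is the trace
  to $\F_2$. These five traces sum to $0$, so one of them vanishes.

  Any $j\le3$ points lie in a fraction at most $q^{-j}$ of the sets.
  Indeed, $c_1$, $c_2$, and any four of the $b_i$ are independent
  parameters, so the linear forms $c_2x^2+c_1x+b_i$ for up to three
  distinct choices of $(i,x)$ are linearly independent. Two triples
  with the same $(i,x)$, or two pairs, never occur together. Finally,
  a given pair lies in a fraction $q^{-2}$ of the sets, and a pair
  together with a triple in a fraction $q^{-3}$.

  Take two copies of this family on disjoint point sets, and let $\cA$
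  consist of all unions of one set from each copy. Then $\cA$ is
  $2$-intersecting, it has $q^{12}$ members of size $10q+2$ on $12q^2$
  points, and Lemma~\ref{lem:plant} applies with $\rho=1/q=\Theta(1/k)$.
\end{Prf}

\section{Block Graphs and Automorphism Groups}\label{sec:autom}

Above the threshold, the points of a design can be read off from the
maximum cliques, in the manner of \cite{S96,MOPS}.

\begin{Thm}\label{thm:recon}
  Let $t\ge s+2$, $v\ge f(k,t,s)$, and $v>2k$. Every isomorphism
  between the $s$-block graphs of two simple $t$-$(v,k,\lambda)$
  designs is induced by a unique isomorphism of the designs.
\end{Thm}
\begin{Prf}
  The maximum cliques are the $s$-stars, and different $s$-sets have
  different stars because $\lambda_{s+1}<\lambda_s$. The stars of two
  distinct sets $S$ and $S'$ share $\lambda_{s+1}$ blocks if $|S\cup
  S'|=s+1$, and at most $\lambda_{s+2}<\lambda_{s+1}$ blocks otherwise.
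  An isomorphism of the $s$-block graphs thus induces an isomorphism of
  the Johnson graphs on the $s$-sets. As $v>2s$, the latter comes from
  a bijection of the points \cite[Section~9.1]{BCN}. Each block is the
  union of the $s$-sets whose stars contain it, so this bijection
  induces the given map on blocks. It is unique because
  $\lambda_2<\lambda_1$, so that distinct points lie in distinct sets
  of blocks.
\end{Prf}

With Theorem~\ref{thm:three} this gives the following.

\begin{Cor}
  A simple $3$-design $D$ with $v\ge4k^2$ can be reconstructed, up to
  isomorphism, from its block graph $G$, and $\Aut(D)\cong\Aut(G)$.
\end{Cor}

\section{Conclusions}\label{sec:concl}

The exponent of the threshold in Rands' theorem is now known for all
$s$ and $t$. The order of magnitude is also determined when $t\ge2s$
and when $(t,s)=(3,2)$. For Steiner systems of strength $3$, Fisher's
inequality for a derived design gives $v\ge k^2-3k+4$, so
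Theorem~\ref{thm:three} omits only those whose order is within a
factor of about four of this bound.

For $4\le t<2s$, our upper and lower bounds differ by a factor of
order $(\ln k)^{t/(t-s)}$, and we have not closed this gap. By
Lemma~\ref{lem:plant}, it would disappear if the family in
Theorem~\ref{thm:conics} had an analogue for larger $t$. The best
constants, and the behavior of $f(k,t,s)$ when $t$ grows with $k$, also
remain to be found.

\begin{thebibliography}{99}

\bibitem{A22} S. Adriaensen, ``Stability of Erd\H{o}s--Ko--Rado
  theorems in circle geometries,'' \emph{J. Combin. Des.}, vol.~30,
  2022.

\bibitem{AGKK} S. Adriaensen, S. Goryainov, E. V. Konstantinova, and
  V. Kr\v{c}adinac, ``Erd\H{o}s--Ko--Rado properties of Steiner
  2-designs,'' arXiv:2609.26607, 2026.

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu, and J. Zhang, ``Improved
  bounds for the sunflower lemma,'' \emph{Ann. of Math.}, vol.~194,
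  2021.

\bibitem{BGP} I. Benjamini, O. Gurel-Gurevich, and R. Peled, ``On
  $K$-wise independent distributions and Boolean functions,''
  arXiv:1201.3261, 2012.

\bibitem{BCN} A. E. Brouwer, A. M. Cohen, and A. Neumaier,
  \emph{Distance-Regular Graphs}. Berlin: Springer, 1989.

\bibitem{EKR} P. Erd\H{o}s, C. Ko, and R. Rado, ``Intersection
  theorems for systems of finite sets,'' \emph{Quart. J. Math. Oxford
    Ser. (2)}, vol.~12, pp.~313--320, 1961.

\bibitem{EL75} P. Erd\H{o}s and L. Lov\'asz, ``Problems and results on
  3-chromatic hypergraphs and some related questions,'' in
  \emph{Infinite and Finite Sets}. Amsterdam: North-Holland, 1975,
  pp.~609--627.

\bibitem{F78} P. Frankl, ``The Erd\H{o}s--Ko--Rado theorem is true for
  $n=ckt$,'' in \emph{Combinatorics (Keszthely, 1976)}. Amsterdam:
  North-Holland, 1978, pp.~365--375.

\bibitem{GM16} C. Godsil and K. Meagher, \emph{Erd\H{o}s--Ko--Rado
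    Theorems: Algebraic Approaches}. Cambridge: Cambridge Univ. Press,
  2016.

\bibitem{ISW} T. Ill\'es, T. Sz\H{o}nyi, and F. Wettl, ``Blocking sets
  and maximal strong representative systems in finite projective
  planes,'' \emph{Mitt. Math. Sem. Giessen}, no.~201, 1991.

\bibitem{KLLM} P. Keevash, N. Lifshitz, E. Long, and D. Minzer,
  ``Hypercontractivity for global functions and sharp thresholds,''
  \emph{J. Amer. Math. Soc.}, vol.~37, 2024.

\bibitem{KZ24} A. Kupavskii and D. Zakharov, ``Spread approximations
  for forbidden intersections problems,'' \emph{Adv. Math.}, vol.~445,
  2024.

\bibitem{KLP} G. Kuperberg, S. Lovett, and R. Peled, ``Probabilistic
  existence of regular combinatorial structures,'' \emph{Geom. Funct.
    Anal.}, vol.~27, pp.~919--972, 2017.

\bibitem{MOPS} I. Yu. Mogilnykh, P. R. J. {\"O}sterg{\aa}rd,
  O. Pottonen, and F. I. Solov'eva, ``Reconstructing extended perfect
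  binary one-error-correcting codes from their minimum distance
  graphs,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009;
  arXiv:0810.5633.

\bibitem{R82} B. M. I. Rands, ``An extension of the Erd\H{o}s, Ko,
  Rado theorem to $t$-designs,'' \emph{J. Combin. Theory Ser. A},
  vol.~32, pp.~391--395, 1982.

\bibitem{S96} D. A. Spielman, ``Faster isomorphism testing of strongly
  regular graphs,'' in \emph{Proc. 28th ACM Symp. Theory of Computing},
  1996, pp.~576--584.

\bibitem{S12} S. Suda, ``A generalization of the Erd\H{o}s--Ko--Rado
  theorem to $t$-designs in certain semilattices,'' \emph{Discrete
    Math.}, vol.~312, 2012.

\bibitem{W84} R. M. Wilson, ``The exact bound in the
  Erd\H{o}s--Ko--Rado theorem,'' \emph{Combinatorica}, vol.~4,
  pp.~247--257, 1984.

\end{thebibliography}

\end{document}
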